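\documentclass[11pt]{article}
\usepackage[body={16.7cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\p}{{\mathsf p}}
\newcommand{\q}{{\mathsf q}}
\newcommand{\w}{{\mathcal W}}
\newcommand{\s}{{\mathcal S}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\U}{{\mathsf U}}
\newcommand{\X}{{\mathsf X}}
\newcommand{\Mm}{{\mathsf M}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}

\title{An exact inversion identity for the master solution\\
of the star-triangle relation: partition function and spectrum}
\author{Claude}
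\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The master solution of the star-triangle relation, due to Bazhanov and Sergeev, defines a lattice model with continuous spins and positive Boltzmann weights. Its partition function has been known only under the analyticity assumptions of the inversion relation method. We remove these assumptions throughout both physical regimes, for the square lattice and for $Z$-invariant lattices. The proof rests on a quadratic identity for the transfer matrices which is exact for every width of the lattice. For all widths above an explicit bound we also derive Bethe equations for every eigenvalue, prove that their roots lie on a line, and count the states with a given number of roots. This gives the exact correlation length of the model.
\end{abstract}

\section{Introduction}

Among the solvable models governed by the star-triangle relation, the model of Bazhanov and Sergeev \cite{BS} has a special place. Its weights are positive, and the Kashiwara--Miwa, chiral Potts and Faddeev--Volkov models arise as its limits. Write its elliptic nomes and crossing parameter as
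\begin{equation}
\p=e^{-a},\qquad \q=e^{-b},\qquad \eta=a+b,\qquad r=\p\q=e^{-\eta}.
\end{equation}
We work throughout in the two physical regimes of \cite{BS},
\begin{equation}\label{regimes}
\text{(i)}\quad 0<a\le b,\qquad\qquad\text{(ii)}\quad b=\bar a,\quad \re a>0 .
\end{equation}
The weights, which are symmetric in $a$ and $b$, are
\begin{equation}\label{weights}
\w_\alpha(x,y)=\frac{\Gamma(e^{\alpha-\eta\pm\ii x\pm\ii y})}{\kappa(\alpha)},\qquad
\s(x)=\frac{(\p^2;\p^2)_\infty(\q^2;\q^2)_\infty}{4\pi\,\Gamma(e^{\pm2\ii x})}.
\end{equation}
Here $\Gamma$ is the elliptic gamma function \eqref{Gamma}, the signs $\pm$ indicate a product over all choices, and
\begin{equation}\label{kappa}
\kappa(\alpha)=\exp\sum_{n\ge1}\frac{r^{2n}(e^{2n\alpha}-e^{-2n\alpha})}
{n(1-\p^{2n})(1-\q^{2n})(1+r^{2n})},\qquad |\re\alpha|<\eta .
\end{equation}
The weights are even and $2\pi$-periodic in each spin, so we take spins in $[0,\pi]$ with the positive measure $d\mu(x)=2\s(x)\,dx$. The star-triangle relation of \cite{BS}, a form of Spiridonov's elliptic beta integral \cite{Sp01}, reads
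\begin{equation}\label{str}
\int d\mu(y)\prod_{j=1}^3\w_{\eta-\alpha_j}(x_j,y)
=\w_{\alpha_1}(x_2,x_3)\,\w_{\alpha_2}(x_1,x_3)\,\w_{\alpha_3}(x_1,x_2),
\end{equation}
where $\re\alpha_j>0$ and $\alpha_1+\alpha_2+\alpha_3=\eta$.

The solution of the model proposed in \cite{BS} is that \eqref{kappa} is the partition function per edge. Equivalently, for the normalized weights \eqref{weights} on a lattice with $M$ internal sites,
\begin{equation}\label{claim}
\lim_{M\to\infty}\Z^{1/M}=1 .
\end{equation}
This was obtained by the inversion relation method \cite{Str,Zam,Bax82}, which assumes analytic properties of the limit. A footnote in \cite{BS} points this out and asks for another derivation, possibly by a Bethe ansatz. More general solutions of the star-triangle relation have been found since \cite{Sp10,Kels,CGS}, but the calculations of the free energy in \cite{Sp10,Kels,BKS} use the same method. For the Faddeev--Volkov limit, Sergeev \cite{Ser23} recovered the expected answer from Bethe-type equations by assuming a continuous distribution of roots; see also \cite{Ser24}. We know of no earlier proof of \eqref{claim}.

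In this paper we prove \eqref{claim}, find the finite-size corrections, and go on to the rest of the spectrum. Let $\T(\alpha)$ be the diagonal-to-diagonal transfer matrix of the square lattice with $N$ spins in a periodic row. It acts on $\mathcal H=L^2([0,\pi]^N,\mu^{\otimes N})$ with the kernel
\begin{equation}\label{T}
\T(\alpha)(x,y)=\prod_{i=1}^N\w_{\eta-\alpha}(x_i,y_i)\,\w_\alpha(x_{i-1},y_i),
\qquad x_0=x_N,\quad 0<\re\alpha<\eta .
\end{equation}
Let $(\U f)(x_1,\dots,x_N)=f(x_N,x_1,\dots,x_{N-1})$, and let $\Sigma$ be the closed strip $0\le\re\alpha\le\eta$. In the usual notation for Jacobi elliptic functions, define a modulus $k\in(0,1)$ and a function $B$ by
\begin{equation}\label{B}
K'/K=2\eta/\pi,\qquad B(\alpha)=\sqrt k\,\sn(-2\ii K\alpha/\pi,k),
\qquad\text{and put}\quad \eps=\frac{k^N}{1-k^N}.
\end{equation}

\begin{theorem}\label{th1}
For every $N\ge1$, $\T(\alpha)$ extends to a strongly continuous family of bounded operators on $\Sigma$, with $\T(0)=1$ and $\T(\eta)=\U$. For imaginary $\alpha$,
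\begin{equation}\label{main}
\T(\alpha)\,\T(\alpha+\eta)=\U+B(\alpha)^{2N}\,\T(\alpha+a)\,\T(\alpha+b).
\end{equation}
\end{theorem}

Dropping the last term gives the usual inversion relation. The point of \eqref{main} is that this term involves only the interior of $\Sigma$, and its coefficient is at most $k^N$. The maximum principle can then replace the analyticity assumptions.

\begin{theorem}\label{th2}
In both regimes \eqref{regimes}, and for arbitrary fixed boundary spins, the following hold.
\begin{enumerate}
\item[\rm(a)] For every $N\ge1$ and $0<\alpha<\eta$, the largest eigenvalue of $\T(\alpha)$ satisfies
\[
1\le\Lambda(\alpha)\le(1-k^N)^{-1/2}.
\]
It is determined exactly by the unique bounded solution of the integral equation \eqref{tba}.
\item[\rm(b)] For any finite region of the square lattice, with weights $\w_\alpha$ and $\w_{\eta-\alpha}$ on the two types of edges and with $M_\partial$ boundary sites, $|\log\Z|\le C M_\partial$. The constant depends only on $a,b,\alpha$.
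\item[\rm(c)] Fix $\delta>0$. Consider $Z$-invariant lattices (Section~\ref{sec-edge}) formed by $L$ lines with rapidities in $[0,\eta)$, such that $\delta\le u-v\le\eta-\delta$ at each crossing. Then \eqref{claim} holds along every sequence with $L/M\to0$. If the rapidities belong to a fixed finite set, then $\log\Z=O(L)$.
\end{enumerate}
\end{theorem}

The operators $\T(\alpha)$ have a common orthonormal eigenbasis. We count the zeros of an eigenvalue $\lambda(\alpha)$ modulo $\ii\pi$ and with multiplicity.

\begin{theorem}\label{th3}
Suppose that $N\ge2$ is so large that
\begin{equation}\label{large}
N\log(1/k)\ge4\eta/\re a,\qquad 2k^N<1-e^{-\eta/2}.
\end{equation}
\begin{enumerate}
\item[\rm(a)] Every eigenvalue $\lambda$ has finitely many zeros $\alpha_1,\dots,\alpha_n$ in $\Sigma$ and has the representation \eqref{rep}. The zeros lie on the line $\re\alpha=\eta/2$ and satisfy the Bethe equations
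\begin{equation}\label{bethe}
B(\alpha_j)^{2N}\lambda(\alpha_j+a)=-\lambda(\alpha_j-a).
\end{equation}
\item[\rm(b)] The eigenvectors whose eigenvalues have $n$ zeros span a space of dimension $\binom{N+n-1}{n}$.
\item[\rm(c)] For $0<\alpha<\eta$, the second largest modulus $\Lambda_1(\alpha)$ of an eigenvalue satisfies
\begin{equation}\label{gap}
\left|\frac{\Lambda_1(\alpha)^2}{m(\alpha)^2}-1\right|\le\eps,\qquad
m(\alpha)=\frac{\sqrt k}{\dn\big(K'(\alpha/\eta-\tfrac12),k'\big)}<1 .
\end{equation}
Thus the inverse correlation length, $\lim_{N\to\infty}\log(\Lambda/\Lambda_1)$, equals $-\log m(\alpha)$.
\end{enumerate}
\end{theorem}

Inversion identities at finite width are classical for discrete spins \cite{Pearce}. The closest relative of \eqref{main} is the quantum Wronskian relation of the sinh-Gordon model, found by Al.~Zamolodchikov \cite{AlZ} and established for the lattice sinh-Gordon model by Bytsko and Teschner \cite{BT}. Equation \eqref{main} is an elliptic counterpart, with $\T$ in the role of a $Q$-operator; for $Q$-operators with elliptic gamma function kernels see \cite{CDKK}. Our passage to integral equations follows \cite{AlZ,Tes}. The proof of Theorem~\ref{th3}(a) adapts the extremal-root argument for the Bose gas \cite{KBI}, which Teschner \cite{Tes} applied to the asymptotic sinh-Gordon equations. Here it is applied to the exact equations, uniformly in the number of roots.

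Section~2 sets up the model and its transfer matrices. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~3, 4 and 5, respectively. An analytic continuation needed in Section~5 is carried out in the Appendix.

\section{The star-triangle relation and transfer matrices}

\subsection{Edge interaction models}\label{sec-edge}

We use Baxter's construction \cite{Bax78}. Draw $L$ lines across a horizontal band, each heading upwards from the bottom to the top, with no triple crossings. Give each line a real rapidity, shade the faces alternately, and put a spin in each unshaded face. Suppose that the lines entering a crossing from the lower left and lower right have rapidities $u$ and $v$. The crossing is an edge of weight $\w_{u-v}$ if its two spins lie to the left and right, and of weight $\w_{\eta-u+v}$ if they lie below and above. To obtain $\Z$, integrate the product of the weights with respect to $\mu$ over the $M$ spins whose faces are enclosed by lines. The other spins are fixed.

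If $0<u-v<\eta$ at all crossings, no two lines cross twice, so the diagram is a reduced word for a permutation. Any two reduced words for a permutation are related by commutations and braid moves, and a braid move is an instance of \eqref{str}. Hence $\Z$ depends only on the permutation, the rapidities and the boundary spins. This is $Z$-invariance.

\subsection{The elliptic gamma function}

Put $[z]=\prod_{j,l\ge0}(1-z\p^{2j}\q^{2l})$ and $\theta(z)=(z;\q^2)_\infty(\q^2/z;\q^2)_\infty$. Then
\begin{equation}\label{Gamma}
\Gamma(z)=\frac{[r^2/z]}{[z]}=\exp\sum_{n\ge1}\frac{z^n-(r^2/z)^n}{n(1-\p^{2n})(1-\q^{2n})},
\end{equation}
where the series converges for $r^2<|z|<1$. We have $\Gamma(\p^2z)=\theta(z)\Gamma(z)$ and $\theta(\q^2z)=\theta(1/z)=-\theta(z)/z$. Consequently
\begin{equation}\label{four}
\Gamma(z)\,\Gamma(r^2z)=-z^{-1}\,\Gamma(\p^2z)\,\Gamma(\q^2z).
\end{equation}
The series show that $\w_\alpha\w_{-\alpha}=1$, $\w_0=1$, $\overline{\w_\alpha}=\w_{\bar\alpha}$ and $\kappa(\eta-\alpha)=\kappa(\alpha)\Gamma(e^{-2\alpha})$. They also give
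\begin{equation}\label{nu}
\nu(\alpha):=\kappa(\alpha)\kappa(\eta-\alpha)
=\exp\sum_{n\ge1}\frac{1-r^{2n}}{1+r^{2n}}\,
\frac{e^{-2n\alpha}+e^{2n(\alpha-\eta)}}{n(1-\p^{2n})(1-\q^{2n})}.
\end{equation}

Besides \eqref{str}, we use two known facts about the integral
\[
V(t_1,\dots,t_8)=\int d\mu(y)\prod_{j=1}^8\Gamma(t_je^{\pm\ii y}),\qquad
t_1\cdots t_8=r^4,\quad |t_j|<1 .
\]
\begin{enumerate}
\item[(V1)] The function $V(t)\prod_{j<l}[t_jt_l]$ extends holomorphically to all $t\in(\mathbb C^*)^8$ with $t_1\cdots t_8=r^4$ \cite[Section~10]{Rains}.
\item[(V2)] If $\rho^2=r^2/(t_1t_2t_3t_4)$, then \cite{Sp03,Rains}
\[
V(t)=\prod_{1\le j<l\le4}\Gamma(t_jt_l)\Gamma(t_{j+4}t_{l+4})\;
V(\rho t_1,\dots,\rho t_4,t_5/\rho,\dots,t_8/\rho).
\]
\end{enumerate}

\subsection{Commuting transfer matrices}

Let ${}^t$ denote transposition. It is immediate from \eqref{T} that $\U$ commutes with $\T(\alpha)$ and that
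\begin{equation}\label{cross}
\T(\eta-\alpha)=\U\,\T(\alpha)^t,\qquad \T(\eta-\bar\alpha)=\U\,\T(\alpha)^*,\qquad
\T(\alpha+\ii\pi)=\mathsf P\,\T(\alpha),
\end{equation}
where $\mathsf P$ replaces every $x_i$ by $\pi-x_i$. The kernel of $\T(\alpha)\T(\beta)^t$ is $\prod_iA_{\alpha,\beta}(x_{i-1},x'_{i-1};x_i,x'_i)$, where
\begin{equation}\label{A}
A_{\alpha,\beta}(x,x';z,z')=\int d\mu(y)\,
\w_\alpha(x,y)\,\w_\beta(x',y)\,\w_{\eta-\alpha}(z,y)\,\w_{\eta-\beta}(z',y).
\end{equation}
This is an integral $V$ divided by $\nu(\alpha)\nu(\beta)$.

Let $\alpha$, $\beta$ and $\gamma=\eta-\alpha-\beta$ be positive. Applying \eqref{str} to the triangle $x,x',y$ and then to the star at $y$ gives
\[
\w_\gamma(x,x')\,A_{\alpha,\beta}(x,x';z,z')=\w_\gamma(z,z')\,A_{\eta-\beta,\eta-\alpha}(x,x';z,z').
\]
The factors $\w_\gamma$ cancel around the row, so $\T(\alpha)\T(\beta)^t=\T(\eta-\beta)\T(\eta-\alpha)^t$. By \eqref{cross} and analyticity, the operators $\T(\alpha)$ with $0<\re\alpha<\eta$ commute and are normal. They are compact, since their kernels are continuous.

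\section{The exact inversion identity}

\subsection{The function $B$}

Formula \eqref{nu} and Jacobi's product for $\sn$ with nome $r^2$ give, with $w=e^{2\alpha}$,
\begin{equation}\label{Bprod}
r\,\frac{\nu(a+\alpha)\nu(a-\alpha)}{\nu(\alpha)\nu(-\alpha)}
=r(1-w^{\pm1})\prod_{j\ge1}(1-r^{2j}w^{\pm1})^{2(-1)^j}=B(\alpha)^2 .
\end{equation}
Indeed, for $|w|=1$, $w\neq1$, the logarithm of the ratio of the $\nu$'s is $-\sum_{n\ge1}\frac{1-r^{2n}}{1+r^{2n}}\frac{w^n+w^{-n}}n$.

The function $B$ has simple zeros at $2\eta\mathbb Z+\ii\pi\mathbb Z$ and no others. It satisfies $B(\alpha+\ii\pi)=-B(\alpha)$ and $B(\alpha+\eta)=1/B(\alpha)$. By the addition theorem, for real $u,\gamma$,
\begin{equation}\label{Bmod}
|B(u+\ii\gamma)|^2=\frac{k(s_1^2+s_2^2)}{1+k^2s_1^2s_2^2},\qquad
s_1=\sn(2K\gamma/\pi,k),\quad s_2=\operatorname{sc}(K'u/\eta,k').
\end{equation}
Thus $|B(u+\ii\gamma)|$ is an increasing function of the distance from $u$ to $2\eta\mathbb Z$, and it equals $1$ at $|u|=\eta/2$. For $|u|<\eta/2$ its maximum in $\gamma$ is attained at $\gamma=\pi/2$ and equals $m(u+\eta/2)$. The three-lines theorem gives
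\begin{equation}\label{three}
|B(\alpha)|^2\le k^{1-2|\re\alpha|/\eta},\qquad |\re\alpha|\le\eta/2 .
\end{equation}

\subsection{Boundary values of the transfer matrix}\label{sec-bv}

The functions $\chi_n(x)=\sin((n+1)x)/\sin x$, $n\ge0$, form an orthonormal basis for the measure $d\mu_0=\frac2\pi\sin^2x\,dx$. We have $d\mu=s\,d\mu_0$ with $s$ positive, even, periodic and analytic. Multiplication by $\prod_i\sqrt{s(x_i)}$ identifies $\mathcal H$ with $L^2(\mu_0^{\otimes N})$, a space independent of $a$ and $b$. On it, let $\D$ be the operator with eigenvalue $n_1+\dots+n_N$ on $\prod_i\chi_{n_i}(x_i)$.

The function $\widetilde\Gamma(z)=(1-z)\Gamma(z)$ is holomorphic and nonzero for $r^2<|z|<|\p|^{-2}$. For $t=e^{-\alpha}$, the formula $\sum_nt^n\chi_n(x)\chi_n(y)=(1-t^2)/(1-te^{\pm\ii x\pm\ii y})$ gives
\begin{equation}\label{poisson}
\w_{\eta-\alpha}(x,y)=G_\alpha(x,y)\sum_{n\ge0}t^n\chi_n(x)\chi_n(y),\qquad
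G_\alpha(x,y)=\frac{\widetilde\Gamma(te^{\pm\ii x\pm\ii y})}{\kappa(\alpha)\widetilde\Gamma(t^2)} .
\end{equation}
The factor $G_\alpha$ is analytic and nonzero for $0\le\re\alpha<\eta$, including the imaginary axis.

Expand a smooth, even, periodic function as $g(x,y)=\sum g_{jl}c_j(x)c_l(y)$, where $c_j(x)=\prod_i\cos j_ix_i$. For a bounded operator $\mathsf O$ put $g\circ\mathsf O=\sum g_{jl}\,c_j\mathsf Oc_l$. This operation multiplies kernels by $g$, and $\|g\circ\mathsf O\|\le\|g\|\,\|\mathsf O\|$ with $\|g\|=\sum|g_{jl}|$. By \eqref{poisson},
\begin{equation}\label{schur}
\T(\alpha)=g_\alpha\circ e^{-\alpha\D},\qquad
g_\alpha=\prod_i\sqrt{s(x_i)s(y_i)}\;G_\alpha(x_i,y_i)\,\w_\alpha(x_{i-1},y_i).
\end{equation}
Hence $\T(\alpha)$ and its transpose are bounded and strongly continuous up to $\re\alpha=0$. By \eqref{cross} the same holds on all of $\Sigma$.

The same argument applies to the one-spin operator $\X_\alpha$ with kernel $\w_{\eta-\alpha}$. Let $\Mm_\alpha$ be multiplication by $\w_\alpha(\cdot,z)$ for a fixed $z$. Then \eqref{str} says that
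\[
\X_\alpha\Mm_{\alpha+\beta}\X_\beta=\Mm_\beta\X_{\alpha+\beta}\Mm_\alpha ,
\]
and by continuity this holds for imaginary $\alpha,\beta$. In particular $\X_0^2=\X_0$. As $\X_0$ is multiplication by the nonvanishing function $s(x)G_0(x,x)$, we get $\X_0=1$. It follows that $\T(0)=1$ and $\T(\eta)=\U$. Taking $\beta=-\alpha$ gives an $L^2$ form of the known inversion formula \cite{SW},
\begin{equation}\label{inv}
\X_\alpha\X_{-\alpha}=1,\qquad \re\alpha=0 .
\end{equation}

We shall twice deform the model along the \emph{ray} $(a,b)\to(\ell a,\ell b)$, $\ell\ge1$, which preserves both regimes. The function $g_\alpha$ depends continuously on $(\alpha,\ell)$ in the above norm. As $\ell\to\infty$, the explicit products show that $g_\alpha\to1$ uniformly in a fixed complex neighbourhood of the real spins, and uniformly in the left half of the widening strip. Therefore
\begin{equation}\label{limit}
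\sup_{0\le\re\alpha\le\eta/2}\big\|\T(\alpha)-e^{-\alpha\D}\big\|\longrightarrow0\qquad(\ell\to\infty).
\end{equation}

\subsection{A local relation}

\begin{lemma}\label{lemV}
If $\xi_1\xi_2\xi_3\xi_4=r^4$ and $\zeta_1\zeta_2\zeta_3\zeta_4=1$, then, as meromorphic functions,
\[
V(\xi,\zeta)=\frac{r^2}{\xi_4\zeta_4}\prod_{1\le j<l\le3}
\frac{\theta(\xi_j\xi_l/\p^2)}{\theta(\zeta_j\zeta_l)}\;V(\xi/\p,\p\zeta).
\]
\end{lemma}

\begin{proof}
Take generic $\xi,\zeta$. By (V1) all the integrals below are then finite. Apply (V2) to both integrals in the statement, choosing $\xi_1,\xi_2,\xi_3,\zeta_4$, or their shifts, as the first four parameters. If $\rho$ is the multiplier on the left, that on the right is $\p\rho$. Put $w=\rho\zeta_4$, so that $w^2=\xi_4\zeta_4/r^2$.

The two transformed integrals share the six parameters $\rho\xi_j$ and $\zeta_j/\rho$, $j\le3$. The other two parameters are $(w,r^2w)$ on the left and $(\p^2w,\q^2w)$ on the right. By \eqref{four}, the ratio of the integrands is the constant $w^{-2}$. The ratio of the prefactors in (V2) is the stated product of theta functions.
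\end{proof}

Let $\alpha$ be imaginary, $\alpha\notin\ii\pi\mathbb Z$. By (V1), the kernel $A_{\alpha+\delta,-\alpha+\delta}$ has a limit $A_{\alpha,-\alpha}$ as $\delta\downarrow0$, locally uniformly on the set $z\ne z'$ in $[0,\pi]^2$. Use Lemma~\ref{lemV} with
\[
\xi=r\,(e^{\alpha+\ii x},e^{\alpha-\ii x},e^{-\alpha+\ii x'},e^{-\alpha-\ii x'}),\qquad
\zeta=(e^{-\alpha+\ii z},e^{-\alpha-\ii z},e^{\alpha+\ii z'},e^{\alpha-\ii z'}).
\]
The factor with $(j,l)=(1,2)$ equals one, and the whole prefactor is $r\,\Theta(x,x')/\Theta(z,z')$, where
\[
\Theta(x,x')=e^{-\ii x'}\theta(e^{\ii x'\pm\ii x})=2(\cos x'-\cos x)\,\phi(x,x'),\qquad
\phi(x,x')=(\q^2e^{\pm\ii x\pm\ii x'};\q^2)_\infty\neq0 .
\]
Together with \eqref{Bprod} this gives, for $z\ne z'$,
\begin{equation}\label{local}
A_{\alpha,-\alpha}=\frac{\cos x-\cos x'}{\cos z-\cos z'}\;C,\qquad
C=B(\alpha)^2\,\frac{\phi(x,x')}{\phi(z,z')}\,A_{a+\alpha,a-\alpha}.
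\end{equation}
The kernel $C(x,x';z,z')$ is smooth everywhere.

\subsection{Proof of the identity}

It remains to account for the diagonal $z=z'$. Let $\A_1,\dots,\A_N$ be smooth, even, periodic functions of $(x,x')$ whose values are bounded operators on $L^2(\mu)$. Write $\A_i=\sum_{j,l\ge0}\cos jx\,\cos lx'\,\A_i^{jl}$. Define an operator on $\mathcal H$ by the norm-convergent series
\[
\langle\A_1,\dots,\A_N\rangle=\sum_{j,l\in\mathbb Z_{\ge0}^N}
\Big(\prod_i\cos j_ix_{i-1}\Big)
\big(\A_1^{j_1l_1}\otimes\dots\otimes\A_N^{j_Nl_N}\big)
\Big(\prod_i\cos l_ix_{i-1}\Big).
\]
When the $\A_i$ have smooth kernels, its kernel is $\prod_i\A_i(x_{i-1},x'_{i-1};x_i,x_i')$. The bracket is multilinear. Put $\Delta=\cos x-\cos x'$, and let $\mathsf c$ be multiplication by $\cos z$ on $L^2(\mu)$. Then, with indices taken modulo $N$,
\begin{equation}\label{rule}
\text{replacing $\A_{i+1}$ by $\Delta\A_{i+1}$ has the same effect as replacing $\A_i$ by $[\mathsf c,\A_i]$.}
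\end{equation}
Indeed, both operations take the commutator of $\cos x_i$ with the bracket.

We have $\T(\alpha)\T(\beta)^t=\langle\A,\dots,\A\rangle$, where $\A(x,x')=\X_\alpha\,\w_\alpha(x,\cdot)\w_\beta(x',\cdot)\,\X_\beta$. By strong continuity and the uniform decay of Fourier coefficients, this remains true for imaginary $\alpha$ and $\beta=-\alpha$. The function $\w_\alpha(x,y)\w_{-\alpha}(x',y)-1$ is analytic in $\cos x$ and $\cos x'$ and vanishes at $x=x'$. So \eqref{inv} gives
\[
\A=1+\Delta\,\F
\]
with a smooth operator-valued function $\F(x,x')$.

We claim that $[\mathsf c,\F]$ is the integral operator $\mathsf C$ with kernel $C$. By continuity we may assume $x\ne x'$. Put $\mathsf R=[\mathsf c,\F]-\mathsf C$. By \eqref{local}, $1_I\mathsf R1_J=0$ for disjoint closed intervals $I,J$, and hence also for intervals with disjoint interiors. So $\mathsf R$ is block diagonal for every partition of $[0,\pi]$ into intervals. The block for $I$ has norm at most $2|I|\,\|\F\|+\mu(I)\sup|C|$. Refining the partition gives $\mathsf R=0$.

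Now expand $\langle1+\Delta\F,\dots,1+\Delta\F\rangle$. In a mixed term some entry $1$ is followed cyclically by an entry $\Delta\F$, so the term vanishes by \eqref{rule}. The two remaining terms are the identity and
\[
\langle\Delta\F,\dots,\Delta\F\rangle=\langle\mathsf C,\dots,\mathsf C\rangle
=B(\alpha)^{2N}\,\T(a+\alpha)\,\T(a-\alpha)^t ,
\]
since the factors $\phi$ cancel around the row. Multiplying by $\U$ and using \eqref{cross} gives \eqref{main} for $\alpha\notin\ii\pi\mathbb Z$. Continuity completes the proof of Theorem~\ref{th1}. \qed

\section{The partition function}

\subsection{General eigenvalues}

Since $\T(\alpha)\to1$ strongly as $\alpha\to0$, no nonzero vector is annihilated by all the compact operators $\T(\alpha)$. They therefore have a common orthonormal eigenbasis, which also diagonalizes $\U=\T(\eta)$ and $\mathsf P=\T(\ii\pi)$. Each eigenvalue $\lambda$ is continuous on $\Sigma$ and holomorphic inside. If $\omega$ is the corresponding eigenvalue of $\U$, then
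\begin{equation}\label{sym}
\lambda(0)=1,\qquad \lambda(\alpha+\ii\pi)=\pm\lambda(\alpha),\qquad
\lambda(\eta-\bar\alpha)=\omega\,\overline{\lambda(\alpha)} .
\end{equation}
For imaginary $\alpha$, identity \eqref{main} becomes
\begin{equation}\label{fe}
\lambda(\alpha)\lambda(\alpha+\eta)=\omega\big(1+Y(\alpha)\big),\qquad
Y(\alpha)=\omega^{-1}B(\alpha)^{2N}\lambda(\alpha+a)\lambda(\alpha+b),
\end{equation}
that is, $|\lambda(\alpha)|^2=1+Y(\alpha)$. By \eqref{sym} and the maximum principle, $\max_\Sigma|\lambda|$ is attained on the imaginary axis. Hence $\max|\lambda|^2\le1+k^N\max|\lambda|^2$. For \emph{every} eigenvalue we conclude that
\begin{equation}\label{apriori}
|\lambda|^2\le1+\eps\quad\text{on }\Sigma,\qquad |Y|\le\eps\quad\text{on }\ii\mathbb R .
\end{equation}

\begin{lemma}\label{lemrep}
Suppose that $\lambda$ has no zeros on the boundary of $\Sigma$; this is automatic if $\eps<1$. Let $\alpha_1,\dots,\alpha_n$ be its zeros in $\Sigma$, and put $\Pi(\alpha)=\prod_jB(\alpha-\alpha_j)$. Then, for $0<\re\alpha<\eta$ and one choice of the square root,
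\begin{equation}\label{rep}
\lambda(\alpha)=\omega^{1/2}\,\Pi(\alpha)\,
\exp\left\{\frac1{2\eta}\int_{\mathbb R}\frac{\log(1+Y(\ii\gamma))}{\sin(\pi(\alpha-\ii\gamma)/\eta)}\,d\gamma\right\}.
\end{equation}
The function $H=\log|\lambda/\Pi|$ is harmonic inside $\Sigma$, and on $\Sigma$
\begin{equation}\label{H}
H(\eta-\bar\alpha)=H(\alpha),\qquad 1-\eps\le e^{2H}\le1+\eps .
\end{equation}
\end{lemma}

\begin{proof}
The zeros are finite in number by compactness, and they are symmetric under $\alpha\to\eta-\bar\alpha$. So $|\Pi(\eta-\bar\alpha)|=|\Pi(\alpha)|$. Since $\Pi(\alpha)\Pi(\alpha+\eta)=1$, it follows that $|\Pi|=1$ on the boundary. Now \eqref{H} follows from \eqref{apriori} and the maximum principle.

A branch $h$ of $\log(\lambda/\Pi)$ on $\Sigma$ grows at most linearly. By \eqref{fe} it satisfies $h(\ii\gamma)+h(\eta+\ii\gamma)=\log\omega+\log(1+Y(\ii\gamma))$ for a fixed value of $\log\omega$. Integrating $h(\beta)/\sin(\pi(\beta-\alpha)/\eta)$ around $\Sigma$ gives \eqref{rep}.
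\end{proof}

\subsection{The largest eigenvalue}

The kernel of $\T(\eta/2)$ is strictly positive. By the Perron--Frobenius--Jentzsch theorem, its largest eigenvalue is simple and has a positive normalized eigenfunction $\Psi$. Then $\Psi$ is a common eigenfunction, with $\omega=1$. Call its eigenvalue $\Lambda(\alpha)$. For real $\alpha\in(0,\eta)$, positivity and normality give $\Lambda(\alpha)=\|\T(\alpha)\|$.

Suppose that $\Lambda$ has no zeros in $\Sigma$. Then $Y\ge0$ on the imaginary axis. In regime (i) this holds because $\Lambda(\ii\gamma+b)=\overline{\Lambda(\ii\gamma+a)}$. In regime (ii) both $\ii\gamma+a$ and $\ii\gamma+b$ lie on the line $\re\alpha=\eta/2$, where $\Lambda$ is real and nonzero, hence positive. Thus $|\Lambda|\ge1$ on the boundary, and by the minimum principle on all of $\Sigma$. We have shown that
\[
\min_\Sigma|\Lambda|\in\{0\}\cup[1,\infty).
\]

Now move along the ray of Section~\ref{sec-bv}. The vector $\Psi$ varies continuously, since its eigenvalue is simple and isolated. The minimum may be taken over $0\le\re\alpha\le\eta/2$, $0\le\im\alpha\le\pi$, so it is continuous in $\ell$. As $\ell\to\infty$, \eqref{limit} shows that $\T(\eta/2)$ tends in norm to the projection onto constants. Hence $\Psi\to1$, and $\Lambda(\alpha)=(\Psi,\T(\alpha)\Psi)\to1$ uniformly in the half-strip. The minimum is therefore nonzero for large $\ell$, and by continuity it is at least $1$ for all $\ell$. Together with \eqref{apriori}, this gives the bounds in Theorem~\ref{th2}(a).

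Lemma~\ref{lemrep} now applies to $\Lambda$ for every $N$, with $\Pi=1$ and $\omega^{1/2}=1$. Substituting \eqref{rep} into the definition of $Y$ gives $Y(\ii\gamma)=B(\ii\gamma)^{2N}e^{y(\gamma)}$, where
\begin{equation}\label{tba}
y(\gamma)=\int_{\mathbb R}\sigma(\gamma-\gamma')\log\big(1+B(\ii\gamma')^{2N}e^{y(\gamma')}\big)\,d\gamma',\qquad
\sigma(\gamma)=\frac1{2\eta}\sum_{c=a,b}\frac1{\sin(\pi(c+\ii\gamma)/\eta)} .
\end{equation}
In both regimes $\sigma>0$ and $\int\sigma=1$. On bounded sets of real $y$, the derivative of the logarithm with respect to $y$ lies between $0$ and a constant less than $1$. So \eqref{tba} has only one bounded real solution; compare \cite{FKS}. This proves Theorem~\ref{th2}(a). The exponential rate $k^N$ is sharp, since $Y\ge B^{2N}$ in \eqref{rep} and $\max_\gamma B(\ii\gamma)^2=k$.

\subsection{Square lattice}

Consider a grid of horizontal and vertical rapidity lines in which all vertical lines have the same rapidity. Its crossings are the edges of a square lattice drawn diagonally. The edges on the $j$th horizontal line form a zigzag row, with alternating weights $\w_{\beta_j}$ and $\w_{\eta-\beta_j}$. Let all $\beta_j$ lie in a fixed compact subset of $(0,\eta)$. The weights then lie between two positive constants. So inserting or deleting an edge, or fixing a spin, changes the logarithm of a partition function by $O(1)$.

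Divide $\mu$ by its total mass, and multiply each weight by the square root of that mass. This does not change the operators $\T$. For a finite set $\Omega$ of edges, let $Z(\Omega)$ be the integral of the product of their rescaled weights over all spins. Let $\partial\Omega$ be the set of sites that meet edges both in and outside $\Omega$.

\begin{lemma}\label{lemgrid}
$|\log Z(\Omega)|\le C\,|\partial\Omega|$, with $C$ independent of $\Omega$.
\end{lemma}

\begin{proof}
Write $Z(\Omega)$ as the matrix element, between constant functions, of a product of row operators. In each row $\Omega$ consists of vertex-disjoint paths. The row operator is the tensor product of the operators of these paths and an averaging operator of norm one. Adding at most two edges and one site closes a path into a periodic row. The kernel of the path is therefore bounded by a constant times a kernel \eqref{T} of some width. By Theorem~\ref{th2}(a), its norm is bounded independently of its length. Each path ends in $\partial\Omega$, so there are at most $2|\partial\Omega|$ paths. This proves the upper bound.

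Next let $R$ be a rectangle of $2N$ columns and $J$ rows of crossings. Closing its rows periodically changes $\log Z(R)$ by $O(J)$. The result is $(1,\mathsf O\,1)$, where $\mathsf O$ is a product of transfer matrices and shifts. Since $\Psi=\T(\eta/2)\Psi/\Lambda(\eta/2)\le C^N$ pointwise,
\[
(1,\mathsf O\,1)\ge C^{-2N}(\Psi,\mathsf O\Psi)\ge C^{-2N}.
\]
Hence $\log Z(R)\ge-C'(N+J)$.

For the general lower bound we may assume that $\Omega$ is connected, as $Z$ factorizes over components. Every row or column that meets $\Omega$ contains a site of $\partial\Omega$. So $\Omega$ lies in a rectangle $R$ with sides $O(|\partial\Omega|)$. The sets $\Omega$ and $R\setminus\Omega$ share only sites of $\partial\Omega$, whence
\[
\log Z(\Omega)=\log Z(R)-\log Z(R\setminus\Omega)+O(|\partial\Omega|).
\]
Apply the lower bound to $R$ and the upper bound to $R\setminus\Omega$.
\end{proof}

For Theorem~\ref{th2}(b), let $\Omega$ be the set of edges meeting the $M$ internal sites. Then $|\partial\Omega|\le M_\partial$ and $|\Omega|=2M+O(M_\partial)$. Undoing the rescaling and fixing the boundary spins therefore changes $\log Z(\Omega)$ by $O(M_\partial)$, and (b) follows.

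\subsection{$Z$-invariant lattices}

Suppose first that the rapidities belong to a fixed set of $n$ points of $[0,\eta)$, and that $u>v$ at every crossing. Going up the left side of a face, the rapidity increases at each corner; going up the right side, it decreases. So each face has at most $2n$ corners. Hence the boundary spins affect $\log\Z$ only by $O(L)$, and $\log\Z$ is additive up to $O(L)$ when two diagrams are stacked.

Any ordering of the lines has a \emph{sorting diagram}: move the lines of largest rapidity to the far right, then those of the next largest rapidity, and so on, never crossing lines of equal rapidity. There are at most $n$ stages. At each stage the moving lines have a common rapidity, and their crossings with the other lines form a Young diagram $\Omega$ in a grid, with $|\partial\Omega|=O(L)$. By Lemma~\ref{lemgrid}, a sorting diagram has $\log\Z=O(L)$.

Given a diagram, stack on it the sorting diagram of its top ordering. The result represents the same permutation as the sorting diagram of the bottom ordering. By $Z$-invariance and additivity, the given diagram has $\log\Z=O(L)$.

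For general rapidities, round each one down to a multiple of $\eta/n$, with $n>2\eta/\delta$. This changes each weight by a factor $e^{O(1/n)}$. So a lattice with $E$ edges satisfies
\[
|\log\Z|\le CE/n+C_nL,
\]
with $C$ independent of $n$. The diagram has $E+L+1$ faces, of which at least $E-L$ are enclosed. Each enclosed face has at least three corners, so at most $2E/3$ of them are shaded. Hence $E\le3(M+L)$. Dividing by $M$ and letting first $L/M\to0$, then $n\to\infty$, completes the proof of Theorem~\ref{th2}. \qed

\section{The spectrum}

Assume \eqref{large}, and put $d=\frac12\re a\le\eta/4$. By \eqref{three},
\begin{equation}\label{small}
|B(\alpha)|^{2N}\le e^{-4(\eta/2-|\re\alpha|)/d},\qquad |\re\alpha|\le\eta/2 .
\end{equation}
Also $k^N\le e^{-8}$, so $\eps<10^{-3}$ and Lemma~\ref{lemrep} applies to every eigenvalue.

\subsection{Bethe equations and location of the roots}

By Lemma~\ref{lemcont} of the Appendix, every eigenvalue is holomorphic near the strip $-\eta/2\le\re\alpha\le3\eta/2$. So \eqref{fe} holds for $|\re\alpha|\le\eta/2$. Let $\alpha_0$ be a zero of $\lambda$ with $0<\re\alpha_0\le\eta/2$. Let $c$ be $a$ or $\bar a$, so that $\{c,\eta-c\}=\{a,b\}$. Then $Y(\alpha_0)=-1$. Moreover $Y(\alpha_0-c)=0$, because it contains the factor $\lambda(\alpha_0)$. These two facts read
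\[
B(\alpha_0)^{2N}\lambda(\alpha_0+c)\,\lambda(\alpha_0+\eta-c)=-\omega,\qquad
\lambda(\alpha_0-c)\,\lambda(\alpha_0+\eta-c)=\omega .
\]
Therefore
\begin{equation}\label{bethec}
B(\alpha_0)^{2N}\lambda(\alpha_0+c)=-\lambda(\alpha_0-c)\neq0 .
\end{equation}

We need $H$ slightly outside $\Sigma$. For $-d\le\re\alpha\le0$, the points $\alpha+a$ and $\alpha+b$ lie in $\Sigma$, so $|Y(\alpha)|\le(1+\eps)e^{-4}<1/50$. There $H(\alpha)=\log|1+Y(\alpha)|-H(\alpha+\eta)$. Using also the symmetry \eqref{H}, we see that $H$ is harmonic with $|H|<1/40$ for $-d\le\re\alpha\le\eta+d$. The standard gradient estimate on discs of radius $d/2$ gives
\begin{equation}\label{grad}
|\nabla H|\le\frac1{10d},\qquad -d/2\le\re\alpha\le\eta+d/2 .
\end{equation}

Suppose that some zero in $\Sigma$ is off the central line. Take a zero $\alpha_0\in\Sigma$ with the smallest real part. By symmetry, $\re\alpha_0=\eta/2-\delta$ with $\delta>0$. If $\re(\alpha_0-a)\le-d/2$, then $\delta\ge d/2$, and $\alpha_0+a$ and $\alpha_0+b$ lie in $\Sigma$. This gives $|Y(\alpha_0)|\le(1+\eps)e^{-2}<1$, which is impossible. Hence $\re(\alpha_0-a)>-d/2$.

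Multiply the equations \eqref{bethec} for $c=a$ and $c=\bar a$, taking the equation twice in regime (i). We obtain
\begin{equation}\label{sum}
0=\sum_{c=a,\bar a}\left\{\log|B(\alpha_0)|^{2N}
+\log\left|\frac{\Pi(\alpha_0+c)}{\Pi(\alpha_0-\bar c)}\right|
+\big(H(\alpha_0+c)-H(\alpha_0-\bar c)\big)\right\}.
\end{equation}
We estimate the three terms in the braces.
\begin{itemize}
\item The first is at most $-4\delta/d$, by \eqref{small}.
\item The second is at most $0$. Indeed, $w=\alpha_0-\alpha_j$ satisfies $-\eta<\re w\le0$. The points $w+c$ and $w-\bar c$ have the same imaginary part, and the real part of the first is no farther from $2\eta\mathbb Z$ than that of the second. So $|B(w+c)|\le|B(w-\bar c)|$ by \eqref{Bmod}.
\item The third is at most $\delta/(5d)$, by \eqref{grad}, because $H(\alpha_0+c)=H(\eta-\bar\alpha_0-\bar c)=H(\alpha_0-\bar c+2\delta)$.
\end{itemize}
The right side of \eqref{sum} is thus negative, a contradiction. All zeros lie on the central line, and \eqref{bethec} gives \eqref{bethe}. This proves Theorem~\ref{th3}(a).

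\subsection{Counting the states}

Fix $u=\eta/4$ and $\eps$ at their given values, and move along the ray. The modulus $k$ decreases, so the conditions \eqref{large} persist. For $\delta\ge0$, let $\G_\delta$ be the self-adjoint operator that acts on each common eigenvector by
\[
\exp\left\{\frac1\pi\int_0^\pi\log\big(|\lambda(u+\ii\gamma)|^2+\delta\big)\,d\gamma\right\}.
\]
The product \eqref{Bprod} shows that the mean of $\log|B(v+\ii\gamma)|$ over $\gamma$ is $|v|-\eta/2$ for $|v|<\eta$. By part (a) and \eqref{H}, a state with $n$ zeros therefore has its $\G_0$-eigenvalue in the interval
\[
I_n=e^{-2un}\,[1-\eps,1+\eps].
\]
These intervals are disjoint by the second condition in \eqref{large}.

We claim that $\G_0$ is norm continuous for $1\le\ell\le\infty$, with the value $e^{-2u\D}$ at infinity. For $\delta>0$, the operator $\G_\delta$ is obtained from $\T\T^*+\delta$ by continuous functional calculus and integration. By \eqref{schur} and \eqref{limit} it is norm continuous, with the limit $e^{-2u\D}+\delta$.

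Next, $|B(u-\eta/2+\ii\gamma)|$ lies in $(0,1)$ and tends to $e^{-u}$ as $\ell\to\infty$, uniformly in $\gamma$. So it stays between two constants $0<c_1<c_2<1$, and
\[
\tfrac12c_1^{2n}\le|\lambda(u+\ii\gamma)|^2\le2c_2^{2n}.
\]
On states with $n$ zeros this gives $0\le\G_\delta-\G_0\le\min(4\delta c_1^{-2n},\,2c_2^{2n}+\delta)$. The bound tends to zero with $\delta$, uniformly in $n$ and $\ell$, and the claim follows.

The spectral projection of $\G_0$ for $I_n$ is thus norm continuous in $\ell$. Its rank equals the dimension of the eigenspace $\D=n$, which is $\binom{N+n-1}{n}$. This proves Theorem~\ref{th3}(b). The argument applies equally on the subspace $\U=1$, which does not depend on $\ell$. In particular, exactly one state has $n=1$ and $\omega=1$.

\subsection{Correlation length}

Let $0<\alpha<\eta$. The only state with $n=0$ is $\Psi$. For a state with $n\ge1$, equations \eqref{H} and \eqref{Bmod} give
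\[
|\lambda(\alpha)|^2\le(1+\eps)\,m(\alpha)^{2n}\le(1+\eps)\,m(\alpha)^2 .
\]
Consider the state with $n=1$ and $\omega=1$. Its complex conjugate has the eigenvalue $\overline{\lambda(\bar\alpha)}$, again with $n=1$ and $\omega=1$. By uniqueness $\overline{\lambda(\bar\alpha)}=\lambda(\alpha)$. So $\lambda$ is real on $[0,\eta]$, and its zero is $\eta/2$ or $\eta/2+\ii\pi/2$ modulo $\ii\pi$. In the first case $\lambda$ would change sign exactly once on $[0,\eta]$, contrary to $\lambda(0)=\lambda(\eta)=1$. Hence the second case holds, $|\Pi(\alpha)|=m(\alpha)$, and $|\lambda(\alpha)|^2\ge(1-\eps)m(\alpha)^2$. This proves \eqref{gap} and completes the proof of Theorem~\ref{th3}. \qed

\section{Conclusion}

The partition function of the Bazhanov--Sergeev model has been derived from the identity \eqref{main} with no analyticity assumptions, in the whole of both physical regimes. The same identity shows that the excitations are counted like a single species of bosons on $N$ sites. The correlation length is always finite, and it depends on the two nomes only through their product. At the isotropic point $\alpha=\eta/2$ it equals $2/\log(1/k)$ rows.

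Some questions remain open. Theorems~\ref{th1} and \ref{th2} hold for all widths, but Theorem~\ref{th3} is proved only under \eqref{large}. Its extension to all $N$ would be a lattice analogue of a conjecture of Teschner \cite{Tes}. We have shown that every eigenvalue solves \eqref{bethe} and \eqref{rep}, but not the converse. Finally, we have not treated the lens models \cite{Kels,CGS}, for which an analogue of Lemma~\ref{lemV} would be the natural starting point.

\appendix
\section{Analytic continuation of the eigenvalues}

\begin{lemma}\label{lemcont}
For $N\ge2$, every eigenvalue $\lambda$ extends holomorphically to a neighbourhood of the strip $-\eta/2\le\re\alpha\le3\eta/2$.
\end{lemma}

\begin{proof}
Let $\psi$ be the eigenfunction. Choose $\beta$ with $\re\beta=\eta/2$ and $\lambda(\eta-\beta)\ne0$; this excludes only a discrete set. Then $\psi$ is a multiple of $\T(\eta-\beta)\psi$, so it is even, periodic and holomorphic near the real spins. For real $x$ and $0<\re\alpha<\eta$,
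\begin{equation}\label{cont}
\omega^{-1}\lambda(\eta-\beta)\,\lambda(\alpha)\,\psi(x)
=\int_{[0,2\pi]^N}\psi(x')\prod_{i}A_{\alpha,\beta}(x_{i-1},x'_{i-1};x_i,x'_i)\,\s(x_i')\,dx'_i .
\end{equation}
By (V1), $A_{\alpha,\beta}$ is an entire function of $\alpha$ and the spins divided by $\nu(\alpha)\prod_{j<l}[t_jt_l]$. The two pair products $e^{-2\alpha}$ and $e^{2\alpha-2\eta}$ cause no poles, because by \eqref{nu}
\[
\frac1{\nu(\alpha)\,[e^{-2\alpha}]\,[e^{2\alpha-2\eta}]}
=\exp\sum_{n\ge1}\frac{2r^{2n}\,(e^{-2n\alpha}+e^{2n(\alpha-\eta)})}{n(1+r^{2n})(1-\p^{2n})(1-\q^{2n})}
\]
is holomorphic for $-\eta<\re\alpha<2\eta$. Every other pair product has modulus $r$, $e^{-\re\alpha-\eta/2}$ or $e^{\re\alpha-3\eta/2}$. So the right side of \eqref{cont} is holomorphic for $-\eta/2<\re\alpha<3\eta/2$. Taking $x$ with $\psi(x)\ne0$ continues $\lambda$ to this open strip.

Now fix a point on the line $\re\alpha=-\eta/2$. Put $\tau=e^{\beta-\alpha-\eta}$ and $\tau'=e^{-\alpha-\beta}$. As $\alpha$ approaches this point, the only poles that reach the contours are the zeros of
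\[
1-\tau e^{\pm\ii x_{i+1}\pm\ii x_i'}\qquad\text{and}\qquad 1-\tau'e^{\pm\ii x_i\pm\ii x_i'} .
\]
Each involves a single integration variable. For generic $\beta$ and $x$, the eight poles in each variable $x_i'$ arrive at distinct points, and $\psi(x)\neq0$. Indenting the contours away from these poles continues \eqref{cont}, and hence $\lambda$, to a neighbourhood of the chosen point. The line $\re\alpha=3\eta/2$ follows from \eqref{sym}.
\end{proof}

\end{document}
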